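\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\bP{\mathbb P}
\newcommand{\PP}{\mathit{PP}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Weighted projective space, one coordinate at a time]%
  {The equivariant cohomology of weighted projective space,
  one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bahri, Franz and Ray on
  generators and relations for the integral equivariant cohomology of a
  weighted projective space. It is an induction on the number of
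  coordinates, and takes from topology only the Thom isomorphism for line
  bundles and the transfer for finite groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix positive integers $\chi_0,\dots,\chi_n$, where $n\ge1$, and let
$g\in S^1$ act on $\C^{n+1}$ by multiplying the coordinate $z_i$ by
$g^{\chi_i}$. The orbits in the unit sphere form the \emph{weighted
projective space}
\begin{equation}
  \bP(\chi)=S^{2n+1}/S^1 .
\end{equation}
The quotient $T$ of $(S^1)^{n+1}$ by the image of this circle is an
$n$-torus acting on $\bP(\chi)$. Our subject is the ring
$H_T^*(\bP(\chi))=H^*(ET\times_T\bP(\chi))$, with coefficients in $\Z$.

Bahri, Franz and Ray identified this ring with a ring of piecewise
polynomials, and found explicit generators and relations for it
\cite[Thm.~3.7]{BFR}. Their proof rests on two substantial results. One is
the exactness of the integral Chang--Skjelbred sequence, due to Franz and
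Puppe~\cite{FranzPuppe}. The other is Kawasaki's calculation of
$H^*(\bP(\chi))$ \cite{Kawasaki}, whose additive part makes the first result
applicable, and whose multiplicative part shows, one prime at a time, that
the proposed generators suffice. Tymoczko's description by congruences
\cite[\S2]{Tymoczko} also relies on \cite{FranzPuppe} and \cite{Kawasaki},
and the theorem of Franz for general toric varieties \cite{Franz} takes the
vanishing of odd cohomology as a hypothesis. Harada, Holm, Ray and Williams
\cite{HHRW} reach the piecewise polynomials through invariant cells, but
require each weight to divide the next.

The purpose of this note is to prove the theorem directly, for arbitrary
weights; it appears below as Theorem~\ref{main}. We need no information
about $H^*(\bP(\chi))$, no localisation theorem and no separate treatment of
the primes.

The idea is as follows. Put $d_k=\lcm(\chi_0,\dots,\chi_n)/\chi_k$. Raising
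$z_k$ to the power $d_k$ turns $\bP(\chi)$ into the Thom space of a line
bundle over the hyperplane $z_k=0$. By the transfer, $d_k$ times any
equivariant class therefore comes from that hyperplane, up to an element of
$H^*(BT)$. Since the $d_k$ have no common factor, the $n+1$ hyperplanes
together account for every class. Piecewise polynomials obey the same
recursion, so the two rings agree, and the generators are read off by
iterating it.

The geometry involved is known. When $d_k=1$, the description of $\bP(\chi)$
as a Thom space is in \cite[\S3]{BFR2}, and builds on work of
Al~Amrani~\cite{AlAmrani}. Taking powers of coordinates to relate different
weights goes back to \cite{Kawasaki}. In \cite{BFR2}, the work closest to
ours in method, these ingredients are used to compute non-equivariant
cohomology, by decomposing $\bP(\chi)$ into $p$-primary parts and
reassembling them. What we add is the recursion over all hyperplanes at
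once, carried out equivariantly and over $\Z$.

\section{From weights to piecewise polynomials}\label{piecewise}

We write $[n]=\{0,\dots,n\}$. For nonempty $J\subset[n]$ we put
$\ell_J=\lcm\{\chi_j:j\in J\}$, with the abbreviations $\ell=\ell_{[n]}$ and
$\ell_{ij}=\ell_{\{i,j\}}$.

Let $x_0,\dots,x_n$ be the coordinate characters of $(S^1)^{n+1}$, written
additively. The character lattice of $T$ is
\begin{equation}
  M=\Bigl\{\,\sum m_ix_i : m_i\in\Z,\ \sum m_i\chi_i=0\,\Bigr\},
\end{equation}
and first Chern classes identify the polynomial ring $A=\Sym M$ with
$H^*(BT)$. The dual lattice $N$ is spanned by the functionals
$v_i\colon\sum m_jx_j\mapsto m_i$, which satisfy $\sum\chi_iv_i=0$. The fan
$\Sigma$ of $\bP(\chi)$ has maximal cones $\sigma_0,\dots,\sigma_n$, where
$\sigma_j$ is generated by the $v_i$ with $i\ne j$. The ring $\PP[\Sigma]$
of \emph{piecewise polynomials} consists of the functions $f$ on $N$ that
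are given on each $\sigma_j$ by some $f^{(j)}\in A$. We identify $f$ with
the tuple $(f^{(0)},\dots,f^{(n)})$.

All our formulae are built from the tuples $w_0,\dots,w_n$ with components
\begin{equation}
  w_i^{(j)}=\frac{x_i}{\chi_i}-\frac{x_j}{\chi_j}\;\in\;M\otimes\Q .
\end{equation}
Note that $w_i^{(i)}=0$, and that for $i\ne j$ and $c\in\Q$,
\begin{equation}\label{integrality}
  c\,w_i^{(j)}\in M\quad\Longleftrightarrow\quad c\in\ell_{ij}\Z .
\end{equation}
In particular,
\begin{equation}\label{def-b}
  b_{ij}=\ell_{ij}\,w_i^{(j)}\qquad(i\ne j)
\end{equation}
is the primitive element of $M$ that is positive on $v_i$ and zero on all
$v_k$ with $k\ne i,j$. It belongs to a basis of $M$, so $A/(b_{ij})$ is an
integral domain.

For nonempty $J\subset[n]$, consider the ring
\begin{equation}
  R_J=\bigl\{\,f\in A^J : f^{(i)}\equiv f^{(j)}\bmod b_{ij}
  \text{ for all distinct }i,j\in J\,\bigr\},
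\end{equation}
which contains $A$ as the constant tuples. Any two cones $\sigma_i$ and
$\sigma_j$ meet in a cone that spans the hyperplane $b_{ij}=0$, and two
elements of $A$ agree there exactly when they are congruent modulo $b_{ij}$.
Hence
\begin{equation}
  R_{[n]}=\PP[\Sigma].
\end{equation}

Now fix $J$ with $|J|\ge2$, and put $d_k=\ell_J/\chi_k$ for $k\in J$. These
integers have greatest common divisor $1$, because $\ell_J$ is the
\emph{least} common multiple of the $\chi_k$. Multiplication by $\ell_Jw_k$
defines an $A$-linear map $\mu_k\colon A^{J\setminus k}\to A^J$; explicitly,
\begin{equation}\label{def-mu}
  \mu_k(h)^{(k)}=0\qquad\text{and}\qquad
  \mu_k(h)^{(j)}=(d_kx_k-d_jx_j)\,h^{(j)}\quad\text{for }j\ne k .
\end{equation}
It is injective, since $A$ is a domain.

\begin{lemma}\label{algebra}
  The module $\mu_k(R_{J\setminus k})$ lies in $R_J$, and it contains $d_kf$
  for every $f\in R_J$ with $f^{(k)}=0$.
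\end{lemma}

\begin{proof}
  Put $e=\ell_Jw_k$. For distinct $i,j\in J$ we have
  $e^{(j)}-e^{(i)}=(\ell_J/\ell_{ij})\,b_{ij}$. Thus
  $e^{(i)}\equiv e^{(j)}$ modulo $b_{ij}$, and
  $e^{(j)}=(\ell_J/\ell_{kj})\,b_{kj}$ for $j\ne k$. This gives the first
  assertion.

  If $f\in R_J$ and $f^{(k)}=0$, then $b_{kj}$ divides $f^{(j)}$ for each
  $j\in J\setminus k$, so
  \[
    h^{(j)}=\frac{d_kf^{(j)}}{e^{(j)}}
    =\frac{\ell_{kj}}{\chi_k}\cdot\frac{f^{(j)}}{b_{kj}}
  \]
  lies in $A$. For distinct $i,j\in J\setminus k$ we have
  $e^{(i)}h^{(i)}=e^{(j)}h^{(j)}$ in the domain $A/(b_{ij})$. There
  $e^{(i)}=e^{(j)}$, and this element is non-zero, because $e^{(j)}$
  involves $x_k$ and $b_{ij}$ does not. Cancelling it shows that
  $h\in R_{J\setminus k}$, and $\mu_k(h)=d_kf$ by construction.
\end{proof}

\section{From Thom spaces to equivariant cohomology}\label{topology}

We use two textbook facts.

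The first is the \emph{Thom isomorphism} \cite[\S\S9--10]{MilnorStasheff},
applied to Borel constructions. Let $L$ be a $T$-equivariant complex line
bundle over a compact space $B$, with Thom space $L\cup\{\infty\}$. Then
there is a homomorphism $H_T^{*-2}(B)\to H_T^*(L\cup\{\infty\})$ whose image
consists of the classes that vanish at $\infty$, and whose composite with
restriction to the zero section is multiplication by $c_1^T(L)$.

The second is the \emph{transfer} \cite[\S II.19]{Bredon}. If a finite group
$G$ acts, freely or not, on a compact Hausdorff space $Z$, then
$\sum_{g\in G}g^*\alpha$ is pulled back from $Z/G$ for every integral
\v Cech class $\alpha$ on $Z$. To apply this in a given degree, we replace
$ET$ by a product of spheres of large odd dimension. Our Borel constructions
are then compact and locally contractible, so their \v Cech and singular
cohomology agree.

For nonempty $J\subset[n]$, let $X_J\subset\bP(\chi)$ be the $T$-subspace on
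which $z_i=0$ for all $i\notin J$. Each $X_{\{j\}}$ is a fixed point $p_j$.
Restriction to these points is a homomorphism of $A$-algebras
\begin{equation}
  \rho\colon H_T^*(X_J)\longrightarrow A^J,\qquad
  \alpha\longmapsto(\alpha^{(j)})_{j\in J}.
\end{equation}
Here is the topological counterpart of Lemma~\ref{algebra}, in the same
notation.

\begin{lemma}\label{thom}
  There is a homomorphism
  $\theta_k\colon H_T^{*-2}(X_{J\setminus k})\to H_T^*(X_J)$ such that
  $\rho\,\theta_k=\mu_k\,\rho$, and whose image contains $d_k\alpha$ for
  every $\alpha\in H_T^*(X_J)$ with $\alpha^{(k)}=0$.
\end{lemma}

\begin{proof}
  Let the group $G$ of $d_k$-th roots of unity act on $X_J$ through the
  coordinate $z_k$, and let $q\colon X_J\to X_J/G$ be the orbit map. It is
  $T$-equivariant.

  Write $S$ for the unit sphere in $\C^{J\setminus k}$. The rescaling
  $(z,z_k)\mapsto(z,z_k)/|z|$, where $z\in\C^{J\setminus k}$, identifies
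  $X_J\setminus\{p_k\}$ with $(S\times\C)/S^1$. Passing to $G$-orbits
  replaces the last coordinate by its $d_k$-th power $u$. So the complement
  of $q(p_k)$ in $X_J/G$ is
  \[
    L=(S\times\C)/S^1,\qquad
    \text{where $S^1$ acts on $u\in\C$ with weight $d_k\chi_k=\ell_J$.}
  \]
  This is a $T$-equivariant line bundle over $S/S^1=X_{J\setminus k}$,
  trivialised over the open set $z_j\ne0$ by the $S^1$-invariant function
  $u\,z_j^{-d_j}$. The same function shows that $T$ acts on the fibre over
  $p_j$ by the character $d_kx_k-d_jx_j$. Being compact and Hausdorff,
  $X_J/G$ is the Thom space of $L$, with $\infty=q(p_k)$; and $q$ restricts
  to the zero section on $X_{J\setminus k}$.

  Let $\theta_k$ be the Thom homomorphism followed by $q^*$. Then
  $\theta_k(\beta)$ vanishes at $p_k$ and restricts to
  $(d_kx_k-d_jx_j)\beta^{(j)}$ at $p_j$ for $j\ne k$, in agreement with
  \eqref{def-mu}.

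  The action of $G$ on the Borel construction of $X_J$ extends to the $k$-th
  coordinate circle, so it is trivial on cohomology. For any $\alpha$, the
  transfer therefore gives $d_k\alpha=q^*\gamma$ with
  $\gamma\in H_T^*(X_J/G)$. If $\alpha^{(k)}=0$, then $\gamma$ vanishes at
  $\infty$, and so lies in the image of the Thom homomorphism.
\end{proof}

\begin{proposition}\label{iso}
  For every nonempty $J$, the map $\rho$ is an isomorphism of $H_T^*(X_J)$
  onto $R_J$. In particular, $H_T^*(\bP(\chi))\cong\PP[\Sigma]$ as
  $A$-algebras. Moreover,
  \begin{equation}\label{recursion}
    R_J=A+\sum_{k\in J}\mu_k(R_{J\setminus k})\qquad\text{for }|J|\ge2 .
  \end{equation}
\end{proposition}

\begin{proof}
  We use induction on $|J|$. If $|J|=1$, then $X_J$ is a point and $R_J=A$.
  Otherwise choose integers $s_k$ with $\sum_{k\in J}s_kd_k=1$. Every
  element $\alpha$ of either $R_J$ or $H_T^*(X_J)$ can be written as
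  \begin{equation}\label{bezout}
    \alpha=\sum_{k\in J}s_kd_k\,\alpha^{(k)}
      +\sum_{k\in J}s_k\cdot d_k\bigl(\alpha-\alpha^{(k)}\bigr).
  \end{equation}
  The first sum lies in $A$, and $\alpha-\alpha^{(k)}$ has $k$-th component
  zero. So Lemma~\ref{algebra} yields \eqref{recursion}, and
  Lemma~\ref{thom} yields
  \[
    H_T^*(X_J)=A+\sum_{k\in J}\theta_k\bigl(H_T^*(X_{J\setminus k})\bigr).
  \]
  Applying $\rho$ and the inductive hypothesis, we find that the image of
  $\rho$ is the right-hand side of \eqref{recursion}, which is $R_J$.

  Suppose that $\rho(\alpha)=0$. For each $k$, Lemma~\ref{thom} gives
  $d_k\alpha=\theta_k(\beta)$ for some $\beta$, and then
  $\mu_k\rho(\beta)=0$. Hence $\rho(\beta)=0$, and $\beta=0$ by induction.
  Thus every $d_k$ annihilates $\alpha$, and $\alpha=0$.
\end{proof}

\begin{remark}
  The congruences defining $R_J$ are of the kind introduced by Goresky,
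  Kottwitz and MacPherson \cite{GKM}; for $\bP(\chi)$ they are written out
  in \cite[\S2]{Tymoczko}. The isomorphism with $\PP[\Sigma]$ is obtained in
  \cite[Prop.~2.3]{BFR} and \cite{Franz} for a wider class of toric
  varieties, about which our argument says nothing. There the vanishing of
  odd cohomology is assumed. Here the vanishing of
  $H_T^{\mathrm{odd}}(\bP(\chi))$ and the absence of torsion are
  consequences of the injectivity of $\rho$.
\end{remark}

\section{Generators and relations}\label{generators}

From now on we identify $H_T^*(\bP(\chi))$ with $\PP[\Sigma]$. We first deal
with the global polynomials, by the usual Koszul identity.

\begin{lemma}\label{linear}
  The $b_{ij}$ span $M$, and so generate the ring $A$.
\end{lemma}

\begin{proof}
  Let $c=\gcd(\chi_0,\dots,\chi_n)$. For $m=\sum m_ix_i$ in $M$ and any $j$,
  \[
    \frac{\chi_j}{c}\,m=\sum_{i\ne j}m_i\,\frac{\chi_jx_i-\chi_ix_j}{c}
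    =\sum_{i\ne j}m_i\,\frac{\gcd(\chi_i,\chi_j)}{c}\,b_{ij}.
  \]
  The integers $\chi_j/c$ have no common factor, so $m$ is in the span of
  the $b_{ij}$.
\end{proof}

The tuple $w_i$ is the rational piecewise linear function with value
$1/\chi_i$ on $v_i$ and value $0$ on the other $v_k$. By
\eqref{integrality}, its smallest positive multiple in $\PP[\Sigma]$ is
$a_i=\ell\,w_i$, which is called the \emph{Courant function} of $v_i$. More
generally, for $I\subset[n]$ with $1\le|I|\le n$ and complement $I^c$, we
put
\begin{equation}\label{def-a}
  a_I=\prod_{i\in I}\ell_{I^c\cup\{i\}}\,w_i ,
\end{equation}
so that $a_{\{i\}}=a_i$. This function lies in $\PP[\Sigma]$: it vanishes on
$\sigma_j$ if $j\in I$, and each of its factors is integral on $\sigma_j$ if
$j\notin I$, by \eqref{integrality}.

Since $w_i^{(i)}=0$ and $w_i^{(k)}-w_j^{(k)}=w_i^{(j)}$ for all $k$, the
definitions give
\begin{equation}\label{relations}
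  \prod_{i=0}^na_i=0,\qquad
  b_{ij}=\frac{\ell_{ij}}{\ell}\,(a_i-a_j),\qquad
  a_I=\Bigl(\,\prod_{i\in I}\frac{\ell_{I^c\cup\{i\}}}{\ell}\Bigr)
      \prod_{i\in I}a_i .
\end{equation}
The functions $a_I$ and $b_{ij}$, and these three families of relations, are
those of \cite{BFR}.

\begin{theorem}[Bahri--Franz--Ray]\label{main}
  For every $\chi$, the $a_I$ with $1\le|I|\le n$ and the $b_{ij}$ with
  $i\ne j$ generate $H_T^*(\bP(\chi))$ as a ring. They satisfy no relations
  beyond \eqref{relations}: an integer polynomial in these generators
  vanishes if and only if it lies in the ideal generated by
  \eqref{relations} over $\Q$.
\end{theorem}

\begin{proof}
  Iterating \eqref{recursion} shows that $R_{[n]}$ is spanned over $A$ by
  $1$ and the products
  \begin{equation}\label{products}
    (\ell_{J_1}w_{k_1})\cdots(\ell_{J_m}w_{k_m}),\qquad
    J_r=[n]\setminus\{k_1,\dots,k_{r-1}\},
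  \end{equation}
  where $1\le m\le n$ and $k_1,\dots,k_m$ are distinct. If
  $I=\{k_1,\dots,k_m\}$, then $J_r$ contains $I^c\cup\{k_r\}$, so
  \eqref{products} is an integer multiple of $a_I$. Together with
  Lemma~\ref{linear}, this proves the first statement.

  Modulo the last two families in \eqref{relations}, any polynomial in the
  generators becomes $Q(a_0,\dots,a_n)$ for some $Q\in\Q[t_0,\dots,t_n]$. On
  $\sigma_j$ the function $a_j$ is zero, while the other $a_i$ are linearly
  independent linear forms. So $Q(a_0,\dots,a_n)$ vanishes on $\sigma_j$ if
  and only if $t_j$ divides $Q$. It vanishes on all the cones if and only if
  $t_0\cdots t_n$ divides $Q$, which proves the second statement.
\end{proof}

\begin{remark}
  The relations \eqref{relations} have rational coefficients, and the last
  clause of Theorem~\ref{main} spells out the sense in which they are shown
  to be complete in \cite{BFR}. Our last paragraph follows the argument
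  given there, with the rational Stanley--Reisner presentation checked
  directly. Equivalently, $H_T^*(\bP(\chi))$ is obtained by clearing
  denominators in \eqref{relations}, forming the quotient ring over $\Z$,
  and dividing out its additive torsion. The last step cannot be omitted.
  For $\chi=(1,1,2)$, the generator $b_{01}$ has an even coefficient in
  every cleared relation, so $b_{01}+b_{10}$ is not in the ideal they
  generate over $\Z$, although it vanishes as a function.
\end{remark}

\section{An example}\label{example}

The weights $\chi=(2,3,5)$ show how the hyperplanes cooperate. For $J=[2]$
we have $(d_0,d_1,d_2)=(15,10,6)$. No $d_k$ equals $1$, but
$-d_0+d_1+d_2=1$, as \eqref{bezout} requires. The lattice $M$ is spanned by
\begin{equation}
  b_{01}=3x_0-2x_1,\qquad b_{02}=5x_0-2x_2,\qquad b_{12}=5x_1-3x_2,
\end{equation}
and the pulled-back Thom classes $\theta_k(1)$ are the Courant functions
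\begin{equation}
  a_0=(0,\,5b_{01},\,3b_{02}),\quad
  a_1=(-5b_{01},\,0,\,2b_{12}),\quad
  a_2=(-3b_{02},\,-2b_{12},\,0).
\end{equation}
In degree $4$, formula \eqref{def-a} gives
\begin{equation}
  a_{\{0,1\}}=150\,w_0w_1=a_0a_1/6=(0,\,0,\,b_{02}b_{12}),
\end{equation}
and likewise $a_{\{0,2\}}=a_0a_2/10$ and $a_{\{1,2\}}=a_1a_2/15$. Deleting
first $z_0$ and then $z_1$ produces the class
$(30w_0)(15w_1)=3a_{\{0,1\}}$ in \eqref{products}, whereas the opposite
order produces $(30w_1)(10w_0)=2a_{\{0,1\}}$. The generator $a_{\{0,1\}}$ is
the difference of the two.

\end{document}
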